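# Shrinking targets and recurrence for general toral endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hausdorff dimension of the set of points whose orbit under a non-singular integer matrix hits a sequence of shrinking balls in the torus infinitely often. The problem goes back to Hill and Velani (1999). The answer depends on how the characteristic polynomial factors over $\mathbb Q$. For expanding matrices it holds for all radii and all centres. For a general matrix it holds for all centres below a sharp threshold rate, and for almost all centres at every exponential rate. We also find the dimension of the recurrence sets of every ergodic toral endomorphism, prove zero–full laws for Hausdorff measures, and disprove and correct a conjecture of Hu, Huang, Li and Wu on sequences of real matrices.

## 1. Introduction

Let $A$ be a non-singular $d\times d$ integer matrix acting on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Write $\|x\|$ for the Euclidean distance from $x$ to $\mathbb Z^d$. For $\psi:\mathbb N\to(0,1]$ and centres $z_n\in\mathbb T^d$, put

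$$W=\{x:\|A^nx-z_n\|<\psi(n)\text{ for infinitely many }n\},$$

$$R=\{x:\|A^nx-x\|<\psi(n)\text{ for infinitely many }n\},$$

and let $\tau=\liminf_n\frac1n\log(1/\psi(n))$. The problem is to find the Hausdorff dimensions of $W$ and $R$.

### 1.1 Previous results

Let $l_1\le\dots\le l_d$ be the logarithms of the moduli of the eigenvalues.

* Hill and Velani [HV] obtained $\dim W=\min_i(il_i+\sum_{j>i}l_j)/(\tau+l_i)$ for expanding $A$ and $\tau>l_d-l_1$. They also treated matrices diagonalizable over $\mathbb Q$. Li, Liao, Velani and Zorin [LLVZ] treated expanding matrices that are diagonal or diagonalizable over $\mathbb Z$.
* Hu, Persson, Wu and Zhang [HPWZ] treated $d=2$ with $l_1<0<l_2$, and gave bounds for expanding matrices. They showed that the formulas of [HV] can fail without expansion.
* Hu, Huang, Li and Wu [HHLW] found $\dim W$ for expanding matrices with rational eigenvalues, and for special families with $d=2,3$. For expanding sequences of real matrices they proved upper and lower bounds, and conjectured that the upper bound is the dimension.
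* The dimension of $R$ is known for similar classes of expanding matrices [HeL, HL, HHLW]. It is also known for $d=2$ with $l_1<0<l_2$, and for one family with $d=3$ [HP].
* Zero–full laws for Hausdorff measures are known for products of $\beta$-transformations [He2].

See [HHL] for a survey up to October 2026. To my knowledge no formula was known for general $A$, even for expanding $3\times3$ matrices.

### 1.2 New results

Factor the characteristic polynomial of $A$ as $P_1\cdots P_k$, where the $P_j\in\mathbb Z[x]$ are monic, irreducible and listed with multiplicity. Let $d_j=\deg P_j$. We write $\lambda\mid P$ when $\lambda$ is a root of $P$. With $\ell_\lambda=\log|\lambda|$, define

$$F_\tau(t)=\sum_{j=1}^k\min\Big\{d_jt,\ \sum_{\lambda\mid P_j}\max(\ell_\lambda,\,t-\tau)\Big\},\qquad D(\tau)=\inf_{t>0}\frac{F_\tau(t)}t,$$

and $D(\infty)=0$. Then $D(0)=d$. For $0<\tau<\infty$ the infimum is a minimum over eigenvalues $\lambda'$ (see §7):

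$$D(\tau)=\min_{\lambda':\ \tau+\ell_{\lambda'}>0}\ \sum_{j=1}^k\min\Bigg\{d_j,\ \frac{\sum_{\lambda\mid P_j}\max(\ell_\lambda,\ell_{\lambda'})}{\tau+\ell_{\lambda'}}\Bigg\}.\tag{1.1}$$

Call $P$ *unimodular* if $|P(0)|=1$. Put $\tau_P=\max_{\lambda\mid P}\log(1/|\lambda|)$ if $P$ is unimodular, and $\tau_P=\infty$ otherwise. Let $\tau_c=\min_j\tau_{P_j}$. For expanding matrices $\tau_c=\infty$.

**Theorem A.** *Let $A$ be any non-singular integer matrix.*

1. *For all $\psi$ and $(z_n)$ we have $\dim W\le D(\tau)$, with equality if $\tau<\tau_c$. In particular, equality always holds if $A$ has no unimodular factor.*
2. *Let $\psi(n)=e^{-\tau n}$ with any $\tau\in(0,\infty)$. Then $\dim W=D(\tau)$ for almost every $(z_n)\in(\mathbb T^d)^{\mathbb N}$. If $A$ is ergodic, this also holds for almost every constant centre $z_n\equiv z$.*
3. *Let $\psi(n)=e^{-\tau n}$ with $\tau>\tau_c$. Then $W=\varnothing$ for some $(z_n)$. If $z_n\equiv0$ and $\tau$ is not one of the $\tau_{P_j}$, then $\dim W$ is given by (1.1) after deleting the factors with $\tau_{P_j}<\tau$. It is $0$ if no factor remains.*

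Recall that $A$ is ergodic exactly when no eigenvalue is a root of unity. Define $D^+$ in the same way as $D$, but with $\ell_\lambda=\max(\log|\lambda|,0)$.

**Theorem B.** *If $A$ is ergodic, then $\dim R=D^+(\tau)$ for every $\psi$.*

Both $W$ and $R$ have the form $\limsup E_n$, where

$$E_n=\{x\in\mathbb R^d:\|M_nx-z_n\|<\psi(n)\}.$$

Here we identify subsets of $\mathbb T^d$ with periodic subsets of $\mathbb R^d$. The two cases are:

* **(T)** $M_n=A^n$. We put $\gamma_n(\lambda)=|\lambda|^n$.
* **(R)** $A$ is ergodic, $M_n=A^n-I$ and $z_n=0$. We put $\gamma_n(\lambda)=|\lambda^n-1|$.

A *gauge* is a continuous non-decreasing function $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$ and $f(r)/r^d$ non-increasing. For any invertible real matrices $M_n$, define

$$N_n(r)=\#\{a\in\mathbb Z^d:\ |a|\le1/\psi(n),\ |M_n^{\mathsf T}a|\le1/r\},\qquad c_n(f)=\inf_{0<r\le1}\frac{f(r)}{r^dN_n(r)}.$$

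We write $c_n(s)$ when $f(r)=r^s$.

**Theorem C.** *Consider case (T) or (R). In case (T) with $\tau_c<\infty$, assume that for some $c>0$ and $\sigma<\tau_c$,*

$$\psi(m)\ge c\,e^{-\sigma(m-n)}\psi(n)\qquad(m\ge n).\tag{1.2}$$

*Then for every gauge $f$ and every open set $U$,*

$$\mathcal H^f(U\cap\limsup E_n)=\begin{cases}0&\text{if }\sum c_n(f)<\infty,\\ \mathcal H^f(U)&\text{if }\sum c_n(f)=\infty.\end{cases}$$

*If $A$ is diagonalizable over $\mathbb C$, then*

$$c_n(f)\asymp\inf_{0<r\le1}\ \frac{f(r)}{r^d}\prod_{j=1}^k\min\Big\{1,\prod_{\lambda\mid P_j}\max\big(\psi(n),r\gamma_n(\lambda)\big)\Big\}.$$

The next result answers Problem 1 of [HHLW] under the expansion hypothesis used there.

**Theorem D.** *Let $M_n\in GL_d(\mathbb R)$. Suppose that the operator norms satisfy $|M_n^{-1}|\le e^{-\delta n}$ for some $\delta>0$ and all large $n$. Then for all $\psi$, all $(z_n)$ and every non-empty open $U$,*

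$$\dim(U\cap\limsup E_n)=d-\liminf_{n\to\infty}\ \sup_{0<r<1}\frac{\log N_n(r)}{\log(1/r)}.$$

In §8 we show that the value conjectured in [HHLW] is wrong, already for the powers of one integer matrix.

We do not compute $\dim W$ for every individual sequence of centres when $\tau\ge\tau_c$. Nor do we treat $R$ for non-ergodic $A$, or iterates of $x\mapsto Ax\bmod1$ for non-integer $A$.

### 1.3 Method

The lower bounds use a mass transference argument, presented along the lines of Melián's generalized Hungerford lemma [Me, §4]. Each generation of her "pattern sets" consists of large sets $\widetilde J$ that fill a definite proportion of their parent, by mixing. Each $\widetilde J$ contains a much smaller set $J$ whose points hit the target. Mass is distributed according to the sets $\widetilde J$ and then moved onto the sets $J$.

In [Me] both sets are cylinders. Here the large set is a round ball, which we call a collar, and the small set is its whole intersection with $E_n$. The radius of the collar is chosen from the counting function $N_n$. The required mixing becomes a lattice point problem in very eccentric convex bodies, and we solve it using Dirichlet's unit theorem.

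Lemma 2.1 is close to known mass transference and Frostman-type lemmas [BV, PR, KR, He1], and we claim no novelty for it. Step 1 of Proposition 4.2 is in the spirit of [BHV]. The statement on independent centres in Theorem A(2) is in the spirit of [FJJS].

**Notation.** We write $|\cdot|$ for Euclidean, Hermitian and operator norms, $\operatorname{vol}$ for Lebesgue measure, and $B(x,r)$ for open balls. Implied constants may depend on fixed data, but never on times, radii or points.

## 2. The pattern lemma

Let $E_n\subset\mathbb R^d$ be any open sets and let $f$ be a gauge. A closed ball $J$ is an *$L$-collar* if there are $n\ge L$ and a probability measure $\mu_J$ with bounded density, carried by $J\cap E_n$, such that

$$\mu_J(B(y,r))\le\frac{f(r)}{L\operatorname{vol}(J)}\tag{2.1}$$

for all $y$ and all $r\le\operatorname{rad}J$. Applying (2.1) to the interior of $J$ shows that the right side is at least $1$ at $r=\operatorname{rad}J$. So (2.1) then holds for all $r>0$.

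**Lemma 2.1.** *Suppose that $f(r)/r^d\to\infty$ as $r\to0$. Suppose also that, for every $L$, almost every point is the centre of arbitrarily small $L$-collars. Then $\mathcal H^f(U\cap\limsup E_n)=\infty$ for every non-empty open $U$.*

*Proof.* Fix $r_0>0$. Let $\tilde f(r)=f(r)$ for $r\le r_0$, and $\tilde f(r)=f(r_0)(r/r_0)^d$ for $r\ge r_0$. This is a gauge and $\tilde f\ge f$. Put $[\nu]=\sup_{y,r}\nu(B(y,r))/\tilde f(r)$.

*Claim.* Let $\nu$ be a probability measure with density at most $H$ and compact support in an open set $V$. Given $j$ and $\varepsilon>0$, there is a probability measure $\nu'$ with bounded density and compact support in $V\cap\bigcup_{n\ge j}E_n$ such that $[\nu']\le(1+\varepsilon)[\nu]$.

Let $0<\eta<1$ and $L\ge j$. Vitali's covering theorem gives finitely many disjoint $L$-collars $J_i\subset V$ with $\sum\nu(J_i)>1-\eta$. Put $\nu^*=\sum\nu(J_i)\mu_{J_i}$, and consider the collars that meet a ball $B(y,r)$.

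Those of radius at most $\eta r$ lie in $B(y,(1+2\eta)r)$. Their total mass is at most $(1+2\eta)^d[\nu]\tilde f(r)$.

Each of the others contains a ball of radius $\eta r$ lying in $B(y,3r)$, so there are at most $(3/\eta)^d$ of them. By (2.1), each contributes at most $Hf(r)/L$ to $\nu^*(B(y,r))$. Hence

$$[\nu^*]\le(1+2\eta)^d[\nu]+(3/\eta)^dH/L.$$

Restrict $\nu^*$ to a compact subset of $V\cap\bigcup_{n\ge j}E_n$ of mass greater than $1-\eta$, and normalize. Taking $\eta$ small and then $L$ large proves the claim.

Let $V_0$ be an open ball with closure in $U$, and let $\nu_0$ be normalized Lebesgue measure on a closed ball inside it. Then $[\nu_0]\le C r_0^d/f(r_0)$, with $C$ independent of $r_0$. Apply the claim repeatedly with $\varepsilon=2^{-j}$. This gives measures $\nu_j$ with $[\nu_j]\le e[\nu_0]$ and open sets $V_j\supset\operatorname{supp}\nu_j$ with

$$\overline{V_j}\subset V_{j-1}\cap\bigcup_{n\ge j}E_n.$$

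A weak limit point $\nu$ of $(\nu_j)$ is a probability measure carried by $U\cap\limsup E_n$, and $[\nu]\le e[\nu_0]$. The mass distribution principle gives $\mathcal H^f(U\cap\limsup E_n)\gg f(r_0)/r_0^d$. Let $r_0\to0$. ∎

## 3. The geometry of one preimage

In this section constants depend only on $d$, unless indicated. A *body* is a compact convex set with non-empty interior that is symmetric about $0$.

**Lemma 3.1.** *Let $K$ be a body and $\Lambda$ a lattice in a real vector space of dimension at most $d$. Write $\#K=\#(K\cap\Lambda)$.*

1. *$\#(cK)\ll_c\#K$ for every $c\ge1$.*
2. *$\#(\varepsilon K)\ll1+\varepsilon\,\#K$ for $0<\varepsilon\le1$.*
3. *If $\Lambda=\mathbb Z^d$, there is a trigonometric polynomial $\phi_K\ge0$ with spectrum in $K\cap\mathbb Z^d$ and coefficients $O(1/\#K)$, such that $\phi_K(y)\ge1$ whenever $\sup_{a\in K}|a\cdot y|\le2$.*

*Proof.* (1) Cover $cK$ by $O_c(1)$ translates of $K/2$. Differences of lattice points in one translate lie in $K$, so each translate contains at most $\#K$ lattice points.

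(2) We may assume that $\varepsilon K$ contains a non-zero lattice point. Some integer multiple $w$ of it lies in $3\varepsilon K\setminus2\varepsilon K$. The sets $jw+\varepsilon K$, for integers $0\le j\le1/\varepsilon$, are disjoint and lie in $4K$. Thus $\#(\varepsilon K)\le\varepsilon\,\#(4K)$, and (1) applies.

(3) Let $S=\frac1{12}K\cap\mathbb Z^d$ and

$$\phi_K(y)=4\Big|\frac1{\#S}\sum_{a\in S}e^{2\pi ia\cdot y}\Big|^2.$$

The coefficients are at most $4/\#S\ll1/\#K$. For the stated $y$, each exponential has real part at least $1/2$. ∎

Fix $M\in GL_d(\mathbb R)$ and $z\in\mathbb R^d$. For numbers $\psi,r>0$ put

$$E(\psi)=\{x:\|Mx-z\|<\psi\},\qquad K(\psi,r)=\{a\in\mathbb R^d:\psi|a|\le1,\ r|M^{\mathsf T}a|\le1\},$$

and $N(\psi,r)=\#(K(\psi,r)\cap\mathbb Z^d)$. By Lemma 3.1(1), changing $\psi$ or $r$ by a bounded factor changes $N(\psi,r)$ by a bounded factor.

**Lemma 3.2.** *Let $0<\psi\le2$, $r>0$, $K=K(\psi,r)$ and $N=N(\psi,r)$.*

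1. *If $\operatorname{dist}(x,E(\psi))<r$, then $\phi_K(Mx-z)\ge1$.*
2. *For all $x$, $\operatorname{vol}(E(\psi)\cap B(x,r))\ll(\psi r)^dN$.*
3. *For $x\in E(\psi/2)$, $\operatorname{vol}(E(\psi)\cap B(x,r))\gg(\psi r)^dN$.*

*Proof.* (1) Modulo $\mathbb Z^d$ we have $Mx-z=y_1+My_2$ with $|y_1|<\psi$ and $|y_2|<r$. For $a\in K$ we have $|a\cdot(y_1+My_2)|\le2$.

(2) Let $v(\psi,r)=\operatorname{vol}\{u:|u|<r,\ \|Mu\|<\psi\}$. Subtracting one point of $E(\psi)\cap B(x,r)$ from the others gives

$$\operatorname{vol}(E(\psi)\cap B(x,r))\le v(2\psi,2r).\tag{3.1}$$

Fix an integrable $\chi\ge0$ with $\chi\ge1$ on the unit ball and $\widehat\chi$ supported in the unit ball. Let $\phi$ be the polynomial of Lemma 3.1(3) for the ball $\{|a|\le1/\psi\}$. That ball contains $\gg\psi^{-d}$ integer points, so $\widehat\phi\ll\psi^d$. For all $\psi,r>0$,

$$v(\psi,r)\le\int\chi(u/r)\phi(Mu)\,du=r^d\sum_a\widehat\phi(a)\,\widehat\chi(-rM^{\mathsf T}a)\ll(\psi r)^dN(\psi,r).$$

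Together with (3.1), this proves (2).

(3) The function $x\mapsto\operatorname{vol}(E(\psi/4)\cap B(x,r/2))$ is periodic under $M^{-1}\mathbb Z^d$, and its mean is $\asymp(\psi r)^d$ by Fubini's theorem. By (1) and (3.1), it is at most $v(\psi/2,r)\,\phi_K(Mx-z)$. The mean of $\phi_K$ is $O(1/N)$, so $v(\psi/2,r)\gg(\psi r)^dN$. For $x\in E(\psi/2)$, the volume in (3) is at least $v(\psi/2,r)$. ∎

## 4. General criteria

We return to sequences $M_n$, $z_n$ and $\psi(n)$. Let $K_n(r)$ be the body $K(\psi(n),r)$ for $M_n$. Let $E_n'$ be defined like $E_n$, but with radius $\psi(n)/2$.

Suppose that $\operatorname{dist}(x,E_n')<\rho\le1/2$. Let $J=\overline{B(x,2\rho)}$, and let $\mu_J$ be normalized Lebesgue measure on $J\cap E_n$. Lemma 3.2 gives, for all $y$ and all $r\le1$,

$$\mu_J(B(y,r))\ll\frac{r^dN_n(r)}{\rho^dN_n(\rho)}\ll\frac1{c_n(f)N_n(\rho)}\cdot\frac{f(r)}{\operatorname{vol}(J)}.\tag{4.1}$$

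**Proposition 4.1.**

1. *If $\sup_nN_n(1)<\infty$ and $\sum c_n(f)<\infty$, then $\mathcal H^f(\limsup E_n)=0$.*
2. *Let $0<s\le d$ and $\mathcal N\subset\mathbb N$. Suppose that $\inf_{n\in\mathcal N}c_n(s)>0$ and that every ball meets $E_n'$ for infinitely many $n\in\mathcal N$. Then $\dim(U\cap\limsup E_n)\ge s$ for every non-empty open $U$.*

*Proof.* (1) Let $r\le1$ and take a maximal $r$-separated subset of $E_n\cap B(x_0,1)$. The balls of radius $r/2$ around its points are disjoint and lie in $B(x_0,2)$. By Lemma 3.2 for $M_n$ and $z_n$, each meets $E(2\psi(n))$ in volume $\gg(\psi(n)r)^dN_n(r)$, while $B(x_0,2)$ meets it in volume $\ll\psi(n)^d$.

So $O(1/(r^dN_n(r)))$ balls of radius $r$ cover $E_n\cap B(x_0,1)$. The Hausdorff $f$-content of this set is therefore $O(c_n(f))$. Hence the limsup set has zero content, and so zero $\mathcal H^f$-measure.

(2) Let $0<s'<s$. Given $x$, $\rho\le1/2$ and $L$, choose $n\ge L$ in $\mathcal N$ with $\operatorname{dist}(x,E_n')<\rho$. For $r\le2\rho$, (4.1) gives

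$$\mu_J(B(y,r))\ll r^s/\operatorname{vol}(J)\ll\rho^{s-s'}r^{s'}/\operatorname{vol}(J).$$

Thus $J$ is an $L$-collar for the gauge $r^{s'}$ once $\rho$ is small. Apply Lemma 2.1 and let $s'\to s$. ∎

**Proof of Theorem D.** Let $s_*$ be the claimed value. For large $n$ and $r\le1$ we have $N_n(r)\le\max(1,3e^{-\delta n}/r)^d\le r^{-d}$. So $0\le s_*\le d$, and $N_n(1)$ is bounded.

If $0<s<s_*$, there are infinitely many $n$ with $N_n(r)\le r^{s-d}$ for all $r\le1$. For these, $c_n(s)\ge1$. The set $E_n'$ contains $M_n^{-1}(z_n+\mathbb Z^d)$, which is $O(e^{-\delta n})$-dense. Proposition 4.1(2) gives the lower bound.

If $s_*<s'<s<d$, then for each large $n$ there is $r<1$ with $N_n(r)\ge r^{s'-d}>1$. This forces $r\le e^{-\delta n}$, so $c_n(s)\le e^{-\delta n(s-s')}$. Proposition 4.1(1) gives the upper bound. ∎

Now let the $M_n$ be non-singular integer matrices, and put

$$\Gamma_n(r)=M_n^{\mathsf T}(K_n(r)\cap\mathbb Z^d).$$

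This set consists of $N_n(r)$ integer points of norm at most $1/r$. Hence

$$N_n(r)\ll r^{-d}\qquad(0<r\le1).\tag{4.2}$$

We use two hypotheses.

**(H1)** For each $\xi\in\mathbb Z^d\setminus\{0\}$ and $C>0$, only finitely many $n$ admit $a\in\mathbb Z^d$ with $M_n^{\mathsf T}a=\xi$ and $|a|\le C/\psi(n)$.

**(H2)** There is $\theta\in(0,1)$ such that, for all $m\ge n$ and $r,r'\in(0,1]$,

$$\#(\Gamma_n(r)\cap\Gamma_m(r'))\ll1+\theta^{m-n}N_n(r).$$

**Proposition 4.2.** *Assume (H1) and (H2). If $\mathcal N\subset\mathbb N$ and $\sum_{n\in\mathcal N}c_n(f)=\infty$, then $\mathcal H^f(U\cap\limsup_{n\in\mathcal N}E_n)=\mathcal H^f(U)$ for every open $U$.*

*Proof.* All indices below lie in $\mathcal N$.

*Step 1.* Let $\rho_n\in(0,1]$ be given on some set of indices, and suppose that the numbers $w_n=1/N_n(\rho_n)$ have infinite sum. We show that almost every $x$ satisfies $\operatorname{dist}(x,E_n')<\rho_n$ for infinitely many of these indices.

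Let $h_n$ be the probability density on $\mathbb T^d$ proportional to $\operatorname{vol}(E_n'\cap B(x,\rho_n))$. The normalizing constant is $\asymp(\psi(n)\rho_n)^d$, so Lemma 3.2 gives

$$h_n(x)\ll N_n(\rho_n)\,\phi_{K_n(\rho_n)}(M_nx-z_n).$$

The right side has spectrum in $\Gamma_n(\rho_n)$ and bounded Fourier coefficients. By Parseval's identity and (H2),

$$\int h_nh_m\ll1+\theta^{m-n}/w_n\qquad(m\ge n).$$

Hence the averages $H_q=\sum_{n\le q}w_nh_n\big/\sum_{n\le q}w_n$ are bounded in $L^2(\mathbb T^d)$.

The function $h_n$ is the convolution of the normalized indicator of $E_n'$ with a probability measure. So $\widehat h_n(\xi)=0$ unless $\xi=M_n^{\mathsf T}a$ with $a\in\mathbb Z^d$. In that case $|\widehat h_n(\xi)|\le|\widehat\beta(\psi(n)a/2)|$, where $\beta$ is the uniform probability measure on the unit ball. By (H1) and the Riemann–Lebesgue lemma, $\widehat h_n(\xi)\to0$ for each $\xi\ne0$. Therefore $H_q\to1$ weakly in $L^2$.

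Let $Z$ be the set where all $h_n$ with $n\ge n_0$ vanish. Then $\operatorname{vol}(Z)=\lim_q\int_ZH_q=0$. This proves Step 1.

*Step 2.* Suppose that $\sum\psi(n)^d=\infty$. Choose $\rho_n$ with $|M_n|\rho_n\le\psi(n)/2$, so that the $\rho_n$-neighbourhood of $E_n'$ lies in $E_n$. Since $w_n\gg\psi(n)^d$, Step 1 shows that $\limsup E_n$ has full Lebesgue measure.

This suffices. If $f(r)/r^d$ is bounded, $\mathcal H^f$ is a multiple of Lebesgue measure. Otherwise $\mathcal H^f$ is infinite on every set of positive Lebesgue measure.

*Step 3.* Suppose that $\sum\psi(n)^d<\infty$. Normalize $f(1)=1$ and write $c_n=c_n(f)$, so that $0<c_n\le1/N_n(1)\le1$. We have $N_n(0+)\asymp\psi(n)^{-d}$. It follows that $f(r)/r^d\to\infty$, since otherwise $c_n\ll\psi(n)^d$.

Choose $\varepsilon_n\in(0,1)$ with $\varepsilon_n\to0$ and $\sum\varepsilon_nc_n=\infty$. Discard the indices with $N_n(0+)<1/(\varepsilon_nc_n)$. They satisfy $\varepsilon_nc_n\ll\psi(n)^d$, so the series still diverges.

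For the remaining indices, let $\rho_n$ be the largest number $2^{-i}$, $i\ge0$, with $N_n(\rho_n)\ge1/(\varepsilon_nc_n)$. Then $\rho_n\le1/2$. Since $N_n(r)\ll N_n(2r)$, we get $w_n\asymp\varepsilon_nc_n$. Also $\rho_n\to0$, by (4.2).

By Step 1, almost every $x$ is within $\rho_n$ of $E_n'$ infinitely often. Since $1/(c_nN_n(\rho_n))\le\varepsilon_n$, (4.1) shows that $\overline{B(x,2\rho_n)}$ is an $L$-collar for all large such $n$. Lemma 2.1 completes the proof. ∎

## 5. Balancing by units

Let $G=A^{\mathsf T}$. Write $\mathbb C^d=\bigoplus V_\lambda$ for the decomposition into generalized eigenspaces of $G$, and $a=\sum a_\lambda$ accordingly.

In this section $P$ runs over the distinct irreducible factors of the characteristic polynomial, and $e_P$ is the multiplicity of $P$. Let $V_P=\ker P(G)^d\subset\mathbb Q^d$. Then $\mathbb Q^d=\bigoplus V_P$ and $V_P\otimes\mathbb C=\bigoplus_{\lambda\mid P}V_\lambda$.

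The semisimple part of $G$ is a rational matrix. It makes $V_P$ a vector space over the number field $\mathbb Q[x]/(P)$, and an element $u$ of this field acts on $V_\lambda$ as the scalar $u(\lambda)$. Fix a full lattice $\Lambda_P\subset V_P$ stable under the ring of integers $\mathcal O_P$. After rescaling, there is an integer $q$ with

$$\mathbb Z^d\subset\Lambda:=\bigoplus\Lambda_P\subset q^{-1}\mathbb Z^d.$$

A *norm system* $p$ is a family of complex norms $p_\lambda$ on $V_\lambda$ with $p_{\bar\lambda}(\bar v)=p_\lambda(v)$. Let $p^0$ be the system of Hermitian norms. A *weight* $b$ is a family of positive numbers $b_\lambda$ with $b_{\bar\lambda}=b_\lambda$. Put

$$\Pi(p,b)=\{a\in\mathbb R^d:p_\lambda(a_\lambda)\le b_\lambda\text{ for all }\lambda\},\qquad b_P=\Big(\prod_{\lambda\mid P}b_\lambda\Big)^{1/\deg P}.$$

We write $\#\Pi$ for the number of integer points in $\Pi$.

**Lemma 5.1.** *The following hold with constants independent of $p$, $b$ and $\varepsilon$.*

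1. *$\#\Pi(p^0,b)\asymp\prod_P\max(1,b_P)^{e_P\deg P}$.*
2. *There is $\varepsilon_0>0$ such that $\Pi(p^0,b)\cap\mathbb Z^d=\{0\}$ whenever all $b_P\le\varepsilon_0$.*
3. *If $0<\varepsilon\le1$ and $b_P\le C\varepsilon$ for all $P$, then $\#\Pi(p,b)\ll_C1+\varepsilon\,\#\Pi(p,1)$.*

*Proof.* By Dirichlet's unit theorem, the vectors $(\log|u(\lambda)|)_{\lambda\mid P}$ with $u\in\mathcal O_P^\times$ form a full lattice in the space of conjugation-symmetric real vectors with sum zero. So there are units $u_P$ with

$$b'_\lambda:=|u_P(\lambda)|\,b_\lambda\asymp b_P\qquad(\lambda\mid P).$$

The map $u=\bigoplus u_P$ is an automorphism of $\Lambda$, and it carries $\Pi(p,b)$ onto $\Pi(p,b')$. Let $\Pi_P=\Pi(p,1)\cap(V_P\otimes\mathbb R)$. Lemma 3.1(1) gives

$$\#\Pi(p,b)\asymp\#(\Pi(p,b)\cap\Lambda)=\#(\Pi(p,b')\cap\Lambda)\asymp\prod_P\#(b_P\Pi_P\cap\Lambda_P).\tag{5.1}$$

For $p=p^0$, the $\Pi_P$ are fixed bodies of dimension $e_P\deg P$. This gives (1).

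For (2), $u$ sends each integer point of $\Pi(p^0,b)$ to a point of $\Lambda$ of norm $O(\varepsilon_0)$. That point is $0$ if $\varepsilon_0$ is small.

For (3), let $n_P=\#(\Pi_P\cap\Lambda_P)\ge1$. By (5.1) and Lemma 3.1,

$$\#\Pi(p,b)\ll_C\prod_P(1+\varepsilon n_P)\ll1+\varepsilon\prod_Pn_P\ll1+\varepsilon\,\#\Pi(p,1).\qquad∎$$

## 6. Proof of Theorem C

From now on $\ell_\lambda=\log|\lambda|$ in case (T), and $\ell_\lambda=\max(\log|\lambda|,0)$ in case (R). Let $|Q|_\lambda$ denote the operator norm of $Q$ on $V_\lambda$. There is $\kappa\ge0$ with

$$|(M_n^{\mathsf T})^{\pm1}|_\lambda\ll n^\kappa e^{\pm n\ell_\lambda}.\tag{6.1}$$

This follows from the Jordan form, except in case (R) with $|\lambda|=1$. There $G^n-I$ acts on $V_\lambda$ as the scalar $\lambda^n-1$ plus a nilpotent operator of norm $O(n^d)$. We then use a standard consequence of Baker's theorem [Ba, Theorem 3.1]: if $\lambda$ is algebraic, has modulus $1$ and is not a root of unity, then $|\lambda^n-1|\gg n^{-C}$ for some $C$.

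In particular, (6.1) gives $n^{-\kappa}e^{n\ell_\lambda}\ll\gamma_n(\lambda)\ll n^\kappa e^{n\ell_\lambda}$. Put

$$\Theta_n(r)=\prod_{j=1}^k\max\Big\{1,\ \prod_{\lambda\mid P_j}\min\Big(\frac1{\psi(n)},\frac1{r\gamma_n(\lambda)}\Big)\Big\}.$$

**Lemma 6.1.** *In both cases, and for all $\psi$,*

$$n^{-2\kappa d}\,\Theta_n(r)\ll N_n(r)\ll\Theta_n(r).$$

*If $A$ is diagonalizable over $\mathbb C$, then $N_n(r)\asymp\Theta_n(r)$.*

*Proof.* Let $b_\lambda=\min(1/\psi(n),1/(r\gamma_n(\lambda)))$. If $A$ is diagonalizable, $K_n(r)$ lies between two constant multiples of $\Pi(p^0,b)$, and Lemma 5.1(1) applies.

In general, (6.1) gives $|M_n^{\mathsf T}|_\lambda\ll n^{2\kappa}\gamma_n(\lambda)$. So $K_n(r)$ contains a constant multiple of $n^{-2\kappa}\Pi(p^0,b)$. This proves the lower bound.

For the upper bound, choose a basis of $\mathbb Z^d$ adapted to a composition series of the $\mathbb Q[G]$-module $\mathbb Q^d$. In this basis $G$ is block upper triangular. Its diagonal blocks $G_j$ are integer matrices with characteristic polynomials $P_j$, after reordering. Each $G_j$ is diagonalizable over $\mathbb C$. Let $M_{n,j}$ be the corresponding block of $M_n^{\mathsf T}$.

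Count the integer points $(a_1,\dots,a_k)\in K_n(r)$ by choosing $a_k$ first, then $a_{k-1}$, and so on. Once $a_{j+1},\dots,a_k$ are fixed, the difference $\Delta$ of two possible values of $a_j$ satisfies

$$|\Delta|\ll1/\psi(n),\qquad|M_{n,j}\Delta|\ll1/r.$$

By Lemma 3.1(1) and the diagonalizable case for $G_j$, the number of such $\Delta$ is at most a constant times the $j$th factor of $\Theta_n(r)$. ∎

**Lemma 6.2.** *Under the hypotheses of Theorem C, (H1) and (H2) hold.*

*Proof.* For (H2), fix $n$ and $r\le1$. We may assume $m>n$. Use the norm system

$$p_\lambda(v)=\max\big(\psi(n)|v|,\ r|M_n^{\mathsf T}v|\big).$$

Each of $K_n(r)$ and $\Pi(p,1)$ lies in a bounded multiple of the other, so $\#\Pi(p,1)\asymp N_n(r)$. If $Q$ commutes with $G$, then

$$p_\lambda(Qv)\le|Q|_\lambda\,p_\lambda(v).\tag{6.2}$$

Each point of $\Gamma_n(r)\cap\Gamma_m(r')$ has the form $M_n^{\mathsf T}a=M_m^{\mathsf T}a'$, where

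$$a,a'\in\mathbb Z^d,\qquad p_\lambda(a_\lambda)\ll1\text{ for all }\lambda,\qquad|a'|\le1/\psi(m).\tag{6.3}$$

*Case (T).* Call $\lambda$ *extreme* if it is a root of a unimodular factor $P$ and $|\lambda|=e^{-\tau_P}$. If extreme roots exist, then (1.2) holds, and hence $\psi(n)\gg e^{-\sigma n}$. Define weights

$$b^{(j)}_\lambda=\begin{cases}e^{\sigma j}&\text{if }\lambda\text{ is extreme},\\ j^d|\lambda|^{-j}&\text{otherwise.}\end{cases}$$

There is $\theta<1$ with $b_P^{(j)}\ll\theta^j$ for every $P$. For non-unimodular $P$, this holds because $\prod_{\lambda\mid P}|\lambda|\ge2$. For unimodular $P$, it holds because $\prod_{\lambda\mid P}|\lambda|=1$ and $e^\sigma<|\lambda|^{-1}$ at the extreme roots.

If $G^na=\xi$ and $|a|\le C/\psi(n)$, then $a\in\Pi(p^0,C'b^{(n)})$ with $C'$ independent of $n$. For integer $a$ and large $n$, Lemma 5.1(2) gives $a=0$. This proves (H1).

In (6.3), put $j=m-n$, so that $a'=G^{-j}a$. By (6.2), $p_\lambda(a'_\lambda)\ll j^d|\lambda|^{-j}$ for every $\lambda$. For extreme $\lambda$ we also have $|G^n|_\lambda\ll e^{-\sigma n}\ll\psi(n)$. Therefore, for extreme $\lambda$,

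$$p_\lambda(a'_\lambda)\ll\psi(n)|a'|\le\psi(n)/\psi(m)\ll e^{\sigma j}.$$

Thus $a'\in\Pi(p,C'b^{(j)})$. By Lemma 5.1(3), there are $O(1+\theta^jN_n(r))$ such points $a'$. This proves (H2).

*Case (R).* By Kronecker's theorem, every $P$ has a root of modulus greater than $1$. So the weights $b^{(m)}_\lambda=m^{2\kappa}e^{-m\ell_\lambda/2}$ satisfy $b_P^{(m)}\ll\theta^m$ for some $\theta<1$.

If $M_n^{\mathsf T}a=\xi$, then $a\in\Pi(p^0,C'b^{(n)})$ by (6.1). So (H1) follows as before.

For (H2), let $g=\gcd(n,m)$, so that $g\le m/2$. The Euclidean algorithm gives $U_1,U_2\in\mathbb Z[x]$ with

$$x^g-1=U_1(x)(x^n-1)+U_2(x)(x^m-1).$$

With $a,a'$ as in (6.3), it follows that

$$a'':=(G^m-I)^{-1}(G^g-I)a=U_1(G)a'+U_2(G)a\in\mathbb Z^d.$$

The map $a\mapsto a''$ is injective. By (6.1) and (6.2),

$$p_\lambda(a''_\lambda)\ll m^{2\kappa}e^{-(m-g)\ell_\lambda}\le b_\lambda^{(m)}.$$

By Lemma 5.1(3), there are $O(1+\theta^mN_n(r))$ such points $a''$. This proves (H2). ∎

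**Proof of Theorem C.** The convergence case is Proposition 4.1(1), which applies by (4.2). The divergence case follows from Proposition 4.2 and Lemma 6.2. The explicit form of $c_n(f)$ follows from Lemma 6.1. ∎

## 7. Proofs of Theorems A and B

In case (R), we read $D$ as $D^+$ and $\tau_c$ as $\infty$. Let $\psi_\sigma(n)=e^{-\sigma n}$. For $\psi=\psi_\sigma$ and $r=e^{-tn}$ with $t\ge0$,

$$\frac1{r^d\Theta_n(r)}=\prod_{j=1}^k\min\Big\{e^{nd_jt},\ \prod_{\lambda\mid P_j}\max\big(e^{n(t-\sigma)},\gamma_n(\lambda)\big)\Big\}.\tag{7.1}$$

In case (T) this equals $e^{nF_\sigma(t)}$. In both cases Lemma 6.1 gives, uniformly in $t$,

$$\frac1{r^dN_n(r)}=\exp\big(nF_\sigma(t)+O(\log2n)\big).\tag{7.2}$$

**Formula (1.1).** We have $F_\tau(0)=0$, since $\sum_{\lambda\mid P_j}\ell_\lambda\ge0$. The function $F_\tau$ is concave on each interval whose interior contains no point $\tau+\ell_\lambda$. So a bound $F_\tau(t)\ge st$ at both ends of such an interval holds throughout it. Beyond the largest point $\tau+\ell_\lambda$, which is positive, the ratio $F_\tau(t)/t=d(t-\tau)/t$ is increasing. Hence the infimum is attained at a positive point $\tau+\ell_{\lambda'}$, and this gives (1.1).

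**Upper bounds.** The case $\tau=0$ is trivial. Let $0<\tau<\infty$ and $D(\tau)<s\le d$. Choose $t>0$ with $F_\tau(t)<st$, and then $\sigma\in(0,\tau)$ with $F_\sigma(t)<st$.

We have $\psi(n)\le\psi_\sigma(n)$ for large $n$. By (7.2), the numbers $c_n(s)$ for $\psi_\sigma$ decay exponentially. Proposition 4.1(1) shows that the dimension is at most $s$. The case $\tau=\infty$ follows because $D(\sigma)\to0$ as $\sigma\to\infty$.

**Lower bounds for $\tau<\tau_c$.** Fix $\sigma_0\in(\tau,\tau_c)$ and put

$$\delta=\min_j\sum_{\lambda\mid P_j}\max(\ell_\lambda,-\sigma_0),\qquad t_0=\frac\delta{2d}.$$

Then $\delta>0$. In case (T) this follows from the definition of $\tau_c$, and in case (R) from Kronecker's theorem.

Let $\tau<\sigma<\sigma_0$ and $0<s<D(\sigma)$. We claim that $c_n(s)\gg1$ for $\psi_\sigma$.

If $t\le t_0$, the second entry of each minimum in (7.1) is $\gg n^{-\kappa d}e^{\delta n}\gg e^{nd_jt}$. Hence $N_n(r)\ll\Theta_n(r)\ll1$, and so $r^{s-d}/N_n(r)\gg1$.

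If $t\ge t_0$, then (7.2) gives

$$r^{s-d}/N_n(r)\ge\exp\big(nt_0(D(\sigma)-s)-O(\log2n)\big)\gg1.$$

This proves the claim.

The set $\mathcal N=\{n:\psi(n)\ge\psi_\sigma(n)\}$ is infinite, and $\psi_\sigma$ satisfies (1.2). Apply Lemma 6.2 and Proposition 4.2 to $\psi_\sigma$ and $\mathcal N$. They show that the dimension is at least $s$, and hence at least $D(\sigma)$.

Finally, $F_\sigma(t)=dt$ for $t\le t_0$, and $F_\sigma\ge F_\tau-d(\sigma-\tau)$ everywhere. Thus

$$D(\sigma)\ge D(\tau)-d(\sigma-\tau)/t_0.$$

Letting $\sigma\downarrow\tau$ proves Theorem A(1) and Theorem B.

**Proof of Theorem A(2).** We may assume that $s=D(\tau)>0$. By (7.1) and the upper bound in Lemma 6.1,

$$c_n(s)\gg\inf_{t\ge0}e^{n(F_\tau(t)-st)}=1.\tag{7.3}$$

By Proposition 4.1(2), it suffices to show that $z_n\in A^nU$ infinitely often, for each $U$ in a countable base of non-empty open subsets of $\mathbb T^d$.

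The map $A$ preserves Haar measure, so $\operatorname{vol}(A^nU)\ge\operatorname{vol}(U)$. For independent centres the second Borel–Cantelli lemma applies.

If $A$ is ergodic, the open set $Z=\bigcup_{n\ge n_0}A^nU$ satisfies $AZ\subset Z$, and so has full measure for every $n_0$. This handles constant centres. ∎

Theorem C and (7.3) also show that $\mathcal H^{D(\tau)}(W)=\infty$ for all centres, when $\psi=\psi_\tau$ and $0<\tau<\tau_c$.

**Proof of Theorem A(3).** Let $Q$ be the product of the $P_j$ with $\tau_{P_j}\ge\tau$. Let $X\subset\mathbb T^d$ be the subtorus with Lie algebra $\ker Q(A)$.

The torus $Y=\mathbb T^d/X$ is non-trivial. The induced map $\bar A$ has only unimodular factors, so it is an automorphism of $Y$. The spectral radius of $\bar A^{-1}$ is less than $e^\tau$. Thus $\eta_n:=|\bar A^{-n}|e^{-\tau n}\to0$, and in the quotient metric

$$x\in E_n\quad\Longrightarrow\quad\operatorname{dist}(\bar x,\bar A^{-n}\bar z_n)\le\eta_n.$$

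For large $n$, choose $z_n$ with $\operatorname{dist}(\bar A^{-n}\bar z_n,0)=2\eta_n$. A point of $W$ would satisfy $\eta_n\le\operatorname{dist}(\bar x,0)\le3\eta_n$ infinitely often. This is impossible, so $W=\varnothing$.

If instead $z_n\equiv0$, then $W\subset X$. If $X$ is trivial we are done. Otherwise, identify $X$ with a standard torus by a group isomorphism, which is bi-Lipschitz. Then $W$ lies between the shrinking target sets of $A|_X$ with radii $C^{-1}e^{-\tau n}$ and $Ce^{-\tau n}$, for some $C$. If $\tau$ is none of the $\tau_{P_j}$, the threshold of $A|_X$ exceeds $\tau$. Theorem A(1) for $A|_X$ gives the stated formula. ∎

## 8. The conjecture of Hu, Huang, Li and Wu

Suppose that $M_n$ has singular values $e^{n(l_j+o(1))}$ with $l_j>0$, that the lattice $M_n^{-1}\mathbb Z^d$ has successive minima $e^{-n(h_j+o(1))}$, and that $\psi(n)=e^{-\tau n}$. For constant centres, the conjecture in [HHLW, §1.1] predicts the dimension

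$$\bar s=\min_i\frac{\sum_j\max(l_j,l_i)-\sum_j\max(h_j-\tau-l_i,0)}{\tau+l_i}.$$

Take $M_n=A^n$ and $\psi(n)=2^{-n}$, where

$$A=\begin{pmatrix}50&60&0\\40&50&0\\0&0&2\end{pmatrix}.$$

The characteristic polynomial is $(x^2-100x+100)(x-2)$. The eigenvalues are $50-20\sqrt6$, $2$ and $50+20\sqrt6$, all greater than $1$.

The upper block is $10$ times a matrix in $SL_2(\mathbb Z)$. So $A^{-n}\mathbb Z^3=10^{-n}\mathbb Z^2\times2^{-n}\mathbb Z$, and $(h_j)=(\log10,\log10,\log2)$. The conjecture predicts

$$\bar s=\min\{2.985\ldots,\ 2.992\ldots,\ 2.606\ldots\}=2.606\ldots$$

Theorem A gives

$$\dim W=\min\{2.985\ldots,\ 5/2,\ 2.606\ldots\}=5/2.$$

The upper bound $5/2$ can also be seen directly. The third coordinate of a point of $W$ lies in a shrinking target set of dimension $1/2$ for the doubling map. The conjecture is therefore false, and Theorem D gives the correct value in its setting.
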